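# Mass-Assisted Global Deconfinement in Higher Dimensions and for Other Gauge Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A staggered fermion mass tuned to the electric energy can unfreeze a strongly confined lattice gauge theory. In the $\mathbb Z_2$ chain, where this effect was found, it is local for all but exceptional initial states. Here we give a necessary and sufficient condition for the resonant dynamics to carry a charge or a signal between two sites. It holds for $\mathbb Z_N$ and $\mathrm U(1)$ theories on any bipartite lattice. We use it to prove that global deconfinement is generic for $\mathbb Z_2$ in every spatial dimension $d\ge2$: in any gauge sector, almost every basis state has an infinite deconfined region. We also solve exactly the ballistic escape of a single charge in any dimension. Finally, we determine all masses at which the untruncated $\mathrm{SU}(N)$ chain is globally deconfined.

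## I. Introduction and model

Lattice gauge theories (LGTs) are the standard nonperturbative setting for confinement [1,2], and quantum simulators now follow their dynamics in real time [3,4]. At strong coupling this dynamics is severely constrained. A moving charge must stretch a string of electric flux, and the Hilbert space breaks into fragments [5,6].

Desaules, Iadecola and Halimeh [7] found a way around this in the $1+1$D $\mathbb Z_2$ LGT. When the staggered mass equals the electric field strength, some hops cost no energy and holes become mobile. Each hole is still trapped between frozen sites. Deconfinement is therefore local, apart from special cases such as one mobile hole in a filled chain. The analogous resonance in the spin-$1/2$ $\mathrm U(1)$ quantum link model (QLM) is always local [8]. Reference [7] closed with three questions. Is the mechanism generic in higher dimensions? Do other gauge groups support it? What are its necessary and sufficient conditions?

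The resonant $\mathbb Z_2$ chain has since been identified with a spin-$1/2$ QLM [9], and strong-coupling fragmentation has been found in the Schwinger model [10] and in Kogut–Susskind theories [11]. In two dimensions, percolation of dynamically active regions has been studied numerically for QLMs without matter [12,13], and localization with matter has been simulated on cylinders [14]. To our knowledge, the three questions have remained open.

We first consider Abelian theories on a bipartite lattice, with $\epsilon_v=\pm1$ on the two sublattices. The Hamiltonian is $H=H_0+V$, where

$$
H_0=\sum_e f(E_e)+\mu\sum_v\epsilon_v n_v,\qquad
V=J\sum_{\langle uv\rangle}\big(c_v^\dagger U_{vu}c_u+\text{H.c.}\big).
\tag{1}
$$

Here $n_v=c_v^\dagger c_v$, $J>0$ and $\mu\neq0$. The flux $E_{uv}=-E_{vu}$ takes values in $\mathbb Z_N$, in $\mathbb Z$, or in a finite interval for a QLM [15]. The operator $U_{vu}$ lowers $E_{uv}$ by one, with nonzero amplitude whenever the new value is allowed. The electric energy $f$ is arbitrary and is evaluated with a fixed orientation of each link. Gauss's law reads

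$$
\sum_v E_{uv}=n_u-\rho_u ,
\tag{2}
$$

modulo $N$ for $\mathbb Z_N$, where the $\rho_u$ are static background charges. The model of Ref. [7] is the chain with $N=2$, $\rho=0$, $U=\tau^z$ and $f=h\tau^x$, where $\tau^x=(-1)^E$.

As in Ref. [7], we study the leading-order Schrieffer–Wolff Hamiltonian $H_{\rm eff}$ [16], which keeps only the hops that conserve $H_0$. We call these hops *resonant*. A *sector* is the set of gauge-invariant basis states connected to a given one by finitely many resonant hops. Deconfinement is *global* when a charge can be displaced over arbitrarily long distances within a sector.

In this work we answer the three questions. Section II gives the exact condition for deconfinement. Section III shows that it is met by almost every state of the $\mathbb Z_2$ theory once $d\ge2$. Section IV solves it for Abelian chains and gives the corresponding classification for $\mathrm{SU}(N)$.

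## II. Mass resonance and deconfinement

Given a basis state, draw an arrow $u\to v$ if the flux on that link would make a hop from $u$ to $v$ allowed and resonant. The arrows do not depend on the occupations. Then $H_{\rm eff}$ moves a fermion along an arrow onto an empty site, after which the link carries the arrow $v\to u$.

For $\mathbb Z_2$ at $h=\mu$, each link has exactly one arrow. It points from $\epsilon=+1$ to $\epsilon=-1$ if $\tau^x=-1$, and the other way otherwise. A fermion thus follows an arrow and reverses it.

A resonant hop from $\epsilon=+1$ to $\epsilon=-1$ changes $f$ by $2\mu$. Every site therefore has a conserved quantity

$$
Q_v=n_v+\frac{\epsilon_v}{2\mu}\sum_{e\ni v}f(E_e),\qquad H_0=\mu\sum_v\epsilon_vQ_v .
\tag{3}
$$

This is an emergent $\mathrm U(1)$ Gauss law of the kind used in linear gauge protection [17]. For the $\mathbb Z_2$ chain it is the one found in Ref. [9]. To decide which sites can communicate, we need more than this.

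Call a site *active* if it is occupied and a directed path leads from it to an empty site, or if it is empty and a directed path leads to it from an occupied site. Call a link active if it carries an arrow and both its ends are active. A *cluster* is a connected component of the active links, ignoring their directions. All of this can be read off from the initial state.

**Result 1.** *For two sites $x\ne y$, the following are equivalent.*

*(i) They belong to the same cluster.*

*(ii) The sector contains two states that differ only by moving one fermion from $x$ to $y$, with the flux shifted by one unit along a directed path from $x$ to $y$.*

*On a finite lattice, both are equivalent to:*

*(iii) The commutator $[n_x(t),n_y]$, evolved with $H_{\rm eff}$, is not identically zero on the sector.*

The proof rests on what we call a *string move*. Suppose a simple directed path leads from an occupied site $x$ to an empty site $y$. Then resonant hops can push one unit along the entire path, emptying $x$, filling $y$, and leaving all other occupations unchanged.

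To see this, note that some link $u\to v$ of the path has $u$ occupied and $v$ empty. Perform that hop. The remaining pieces, from $x$ to $u$ and from $v$ to $y$, are disjoint, and each is either trivial or leads from a fermion to a hole. Induction on the length finishes the move.

Next we show that $n_v$ varies within the sector exactly when $v$ is active. If $v$ is active, a string move changes $n_v$. Conversely, take any sequence of hops that changes $n_v$, and let $\phi_{uw}$ be the net number of hops from $u$ to $w$. Whenever $\phi_{uw}>0$, the initial state has the arrow $u\to w$. The integer flow $\phi$ decomposes into cycles and into paths from emptied sites to filled sites, all running in the direction of $\phi$ [18]. One of these paths starts or ends at $v$, so $v$ is active. In particular, all states of a sector have the same active sites.

Likewise, a link is used by some hop in the sector exactly when it is active. A used link has an arrow initially and changes the occupations at its ends, so it is active. Now suppose that an active link $u\to v$ is never used, so that its arrow is present in every state of the sector. Choose a state in which $u$ is occupied. If $v$ is also occupied, empty it by a string move. The hop is then possible, which is a contradiction.

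We can now prove that (i) implies (ii), a transitivity property analogous to connectivity in matroids [19]. Write $x\sim y$ when (ii) holds. This relation is symmetric, because a string move can be undone. We use the following observation.

> If in some state of the sector $x$ is occupied and a directed path $\gamma$ leads from $x$ to an active site $z\neq x$, then $x\sim z$.

If $z$ is empty, this is a string move. Otherwise, perform a string move along a path $\pi$ from $z$ to a hole. Now $z$ is empty, $x$ is still occupied, and $\pi$ can be traversed backward. Follow $\gamma$ until it first meets $\pi$, and then follow $\pi$ back to $z$. This is a directed path from $x$ to $z$, which proves the observation. Exchanging fermions with holes and reversing all arrows gives the dual statement, for an empty $x$ that can be reached from $z$.

Suppose that $x\sim y$. Let $\sigma$ and $\sigma'$ be the states before and after the string move, and let $yz$ be an active link with $z\ne x$. If $z$ lies on the string, the observation applies in $\sigma$. Otherwise the link $yz$ has the same arrows in both states. For $y\to z$ the observation applies in $\sigma$, and for $z\to y$ its dual applies in $\sigma'$. In every case $x\sim z$. The two ends of an active link are related by a single hop, so induction along a path of active links proves (ii). Conversely, (ii) implies (i), since every link of the string is used.

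To obtain (iii) from (ii), let the string have links $1,\dots,\ell$, numbered from $x$. Expand $n_x(t)$ in nested commutators with $H_{\rm eff}$. A term connecting $\sigma$ to $\sigma'$ must act on all $\ell$ links, so at the lowest order it acts once on each. It vanishes unless every new link touches $x$ or an earlier link, which forces the order $1,\dots,\ell$. Let $\tilde U$ be the resonant part of $U$. Using $[c_w^\dagger c_v,c_v^\dagger c_x]=c_w^\dagger c_x$ at each step gives

$$
\langle\sigma'|n_x(t)|\sigma\rangle=\frac{(iJt)^\ell}{\ell!}\,
\langle\sigma'|c_y^\dagger\tilde U_\ell\cdots\tilde U_1c_x|\sigma\rangle+O(t^{\ell+1}).
\tag{4}
$$

The matrix element on the right is nonzero. Since $n_y$ differs between the two states, (iii) follows.

Finally, on the sector $H_{\rm eff}$ is a sum of commuting terms, one for each cluster. If (i) fails, then $n_x(t)$ commutes with $n_y$ there at all times. This completes the proof. Appendix A gives the full list of states in each sector.

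## III. Typical states in higher dimensions

We now take the $\mathbb Z_2$ theory at $h=\mu$, on $\mathbb Z^d$ or on a torus of even side $L$. Every site has an even number of links, so Gauss's law becomes

$$
n_v\equiv\rho_v+\#\{\text{arrows pointing into }v\}\pmod 2 .
\tag{5}
$$

A uniformly random gauge-invariant basis state is obtained by orienting every link with an independent fair coin and then imposing Eq. (5). This is the infinite-temperature ensemble for the given $\rho$.

Let $P_R$ be the probability that a given site $x$ shares a cluster with some site at graph distance $R$. On the torus we take $R<L/2$.

**Result 2.** *There is a universal constant $\theta>0$ such that, for all background charges and all $R\geq 1$,*

$$
P_R\le 2\,(3/4)^{R/2}\quad(d=1),\qquad
P_R\ge1-(1-\theta/4)^{\lfloor d/2\rfloor}\quad(d\ge2).
\tag{6}
$$

*On $\mathbb Z^d$ with $d\ge2$, an infinite cluster exists with probability one.*

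The bound for $d\ge2$ does not decay with distance. A positive fraction of the sites therefore belongs to infinite clusters on average, and this fraction tends to one as $d$ grows.

The case $d=1$ is quick. A site is inactive if it is empty with both arrows pointing away, or occupied with both pointing in. For either parity of $\rho_v$, one of these situations has probability $1/4$. These events are independent on alternate sites, which gives the first bound.

For $d\ge2$ we use one external result. Declare each site of $\mathbb Z^2$ open independently with probability $3/4$. Then, with probability $\theta>0$, an infinite path of open sites with steps $e_1$ and $e_2$ starts at the origin. This is due to Liggett [20]; it also follows from the bound $p_c\le0.7491$ of Ref. [21].

Consider *forward paths*, meaning paths with steps $e_1$ and $e_2$. Label a link by $s=0$ if its arrow points forward and by $s=1$ otherwise. Call a forward path *admissible* if, at each interior site $v$ where the label changes,

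$$
n_v=s_{\rm in},
\tag{7}
$$

where $s_{\rm in}$ labels the link by which the path arrives. In words, a site where the two arrows diverge must be occupied, and a site where they converge must be empty.

The path *starts properly* if the occupation of its first site differs from its first label. It *ends properly* if the occupation of its last site equals its last label. An admissible path that starts and ends properly is a concatenation of directed paths, each from a fermion to a hole. It therefore lies in one cluster. The freedom to run both with and against the arrows is what makes such paths abundant.

We grow admissible paths starting with the link from $x$ to $x+e_1$. Assign level $a+b$ to the site $x+e_1+ae_1+be_2$, where $a,b\ge0$. Each site of this quadrant owns its two forward links. Condition on all other links, and reveal the owned links one level at a time.

Let $A_0=\{x+e_1\}$. For each $v\in A_m$, fix one admissible path ending at $v$, using only the links revealed so far. Let $A_{m+1}$ be the set of endpoints of the admissible one-step extensions of these paths.

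Let $s_1,s_2$ be the labels of the forward links of $v\in A_m$. They are fresh fair bits. By Eq. (5), $n_v\equiv s_1+s_2+\text{const}$, where the constant is already known. Hence the pair $(s_i,n_v)$ is uniform on $\{0,1\}^2$ for each $i$. The extension in direction $i$ fails only if $s_i\neq s_{\rm in}$ and $n_v\ne s_{\rm in}$, so

$$
\Pr(\text{extension in direction } i\text{ fails})=\tfrac14 .
\tag{8}
$$

Different sites on one level own different links, so they behave independently given the past.

We compare this growth with site percolation, following an idea of Kuulasmaa [22]. Take an independent copy of site percolation at density $3/4$, and set $M=R-1$. Let $T_m$ be the set of sites on level $m$ from which a forward path reaches level $M$, with all its sites before the last one open.

Condition on the arrows revealed before level $m$ and on $T_{m+1}$. Let $k$ count the sites of $A_m$ with a forward neighbor in $T_{m+1}$. The event $A_m\cap T_m=\emptyset$ says that all $k$ sites are closed, and has probability $4^{-k}$. The event $A_{m+1}\cap T_{m+1}=\emptyset$ requires a specified extension to fail at each of the $k$ sites. By Eq. (8), it has probability at most $4^{-k}$. Thus $\Pr(A_m\cap T_m\neq\emptyset)$ is nondecreasing in $m$, and

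$$
\Pr(A_M\neq\emptyset)\ \ge\ \Pr(A_0\cap T_0\neq\emptyset)\ \ge\ \theta .
\tag{9}
$$

If level $M$ is reached, choose one of the paths. The occupation of its last site depends on two unrevealed links, so the path ends properly with probability $1/2$. Whether it starts properly depends only on the links at $x$, which were conditioned on at the outset. This also has probability $1/2$, so the construction succeeds with probability at least $\theta/4$.

We repeat the construction in each plane $(e_{2k-1},e_{2k})$, for $k=1,\dots,\lfloor d/2\rfloor$. The quadrants are disjoint, so the growth processes are independent once all links not owned by a quadrant are fixed. The proper starts are also independent, since $n_x$ and the labels of the first links are independent fair bits. This proves Eq. (6).

For the last statement, Eq. (9) gives an infinite admissible path with probability at least $\theta$. Harris proved that bond percolation on $\mathbb Z^2$ at density $1/2$ almost surely has no infinite cluster [23]. Applying this to the links with $s=0$ and to those with $s=1$ shows that every infinite forward path in the quadrant changes label infinitely often. If such a path is admissible at all but finitely many sites, its tail therefore lies in one cluster. The existence of such a path is unaffected by changing finitely many arrows. By Kolmogorov's zero–one law it has probability one, which completes the proof.

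### A. Ballistic escape

Results 1 and 2 say where charges and signals can go, but not how fast. For a single charge the full time dependence can be found.

Point all arrows along the positive axes of $\mathbb Z^d$, and place one static charge at the origin, $\rho_0=1$. By Eq. (5), this state has one fermion at the origin of an empty lattice for even $d$. For odd $d$ it has one hole in a filled lattice. Let $r$ be the graph distance of this carrier from the origin.

**Result 3.** *Under $H_{\rm eff}$, the carrier is at distance $r$ with probability*

$$
P(r,t)=\left[\frac{(r+1)\,\mathcal J_{r+1}(2\sqrt d\,Jt)}{\sqrt d\,Jt}\right]^2,
\qquad
\big\langle(r+1)^2\big\rangle=1+3dJ^2t^2 ,
\tag{10}
$$

*where $\mathcal J$ is the Bessel function. At finite $\mu=h>0$, the state evolved with the full $H$ differs from this solution, up to a phase, by at most $(dJ/\mu)(1+2dJt)$ in norm.*

Consider a fermion; a hole behaves identically with all directions reversed. After the fermion has traversed a path with steps $e_1,\dots,e_d$, exactly the arrows of that path are reversed. It can then take any of $d$ new forward steps or retract its last one. The sector is therefore the rooted $d$-ary tree of such paths, and all fermionic signs can be absorbed into the basis.

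Let $|r\rangle$ be the normalized sum of the $d^r$ paths of length $r$. Then

$$
H_{\rm eff}|r\rangle=\sqrt d\,J\,\big(|r+1\rangle+|r-1\rangle\big),\qquad|{-1}\rangle=0 .
\tag{11}
$$

The method of images gives the amplitude $(-i)^r(\mathcal J_r+\mathcal J_{r+2})$, and the Bessel recurrence gives $P(r,t)$. On the extended line, the coordinate $r+1$ moves with velocity $-2\sqrt dJ\sin k$. The momentum has density $\sin^2(k)/\pi$ on $[-\pi,\pi]$, which gives the second moment. The finite-mass bound is proved in Appendix B.

The tree of strings is the familiar retraceable-path picture [24], which has also been used for monopoles in spin ice [25]. Here it is exact and the string has no tension. For $d=1$ we recover the mobile hole of Ref. [7]. In $d=2$ it is a fermion that escapes, whereas fermions remain confined in the chain.

## IV. Other gauge groups

### A. Abelian chains

On an open chain, let $E_j$ be the flux from site $j$ to site $j+1$, and take $\epsilon_j=(-1)^j$. By Result 1, long clusters exist exactly when some state has a long directed path from a fermion to a hole. Since a string move reverses the path, we may take it to point to the right. Along the path we need

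$$
f(E_j)-f(E_j-1)=-2\mu(-1)^j,\qquad E_j-E_{j-1}+\rho_j\in\{0,1\}.
\tag{12}
$$

For $\rho_j\in\{0,1\}$, any solution extends to a gauge-invariant state with a fermion at the left end of the path, a hole at its right end, and $n_j=\rho_j$ outside it. The first condition forbids $E_j=E_{j-1}$, since $\mu\ne0$. The flux must therefore rise by one where $\rho_j=0$ and fall by one where $\rho_j=1$.

For $\rho=0$, as in Ref. [7], the flux runs through all of $\mathbb Z_N$. Global deconfinement then occurs if and only if $N$ is even and $f(E)=\text{const}\pm\mu(-1)^E$. Among the usual energies $f\propto\cos(2\pi E/N)$, this singles out $N=2$.

For the Kogut–Susskind background, with $\rho_j=1$ on odd sites only, the flux alternates between two values $E_*$ and $E_*+1$. Global deconfinement occurs if and only if some $E_*$ satisfies

$$
f(E_*-1)=f(E_*+1)=f(E_*)-2\mu .
\tag{13}
$$

Otherwise no cluster has more than one link.

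For $\mu>0$, Eq. (13) is impossible for every convex $f$. This covers the Schwinger model and all its QLM truncations, at any topological angle. The spin-$1/2$ QLM fails for both signs of $\mu$, because it has only two flux values, which explains the observation of Ref. [8]. On the other hand, Eq. (13) holds for $f=gE^2$ at $\mu=-g/2$. It also holds for $f=-h\cos(2\pi E/N)$ with any even $N$, at $2\mu=h[1-\cos(2\pi/N)]$.

### B. SU(N) chains

Consider the untruncated Kogut–Susskind theory with one flavor of fundamental quarks, on a ring of even length $L$:

$$
H=J\sum_j\big(\psi_j^\dagger U_j\psi_{j+1}+\text{H.c.}\big)+g\sum_jC_j+\mu\sum_j(-1)^jn_j .
\tag{14}
$$

Here $N\geq2$, $g>0$, $\mu\neq0$, and $C_j$ is the quadratic Casimir of link $j$. Define $p=4N|\mu|/g$.

**Result 4.** *The $\mathrm{SU}(N)$ chain has a globally deconfined sector if and only if*

$$
p\in\mathbb Z,\qquad p\equiv N-1\ (\mathrm{mod}\ 2),\qquad N\nmid p,\qquad (N,p)\neq(2,1),(3,4).
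\tag{15}
$$

*If Eq. (15) holds, there is a sector in which a quark can be displaced over any odd number $\ell<L$ of links, with all other occupations unchanged, and the commutator in (iii) between the two ends is nonzero. If it fails, no two adjacent links both change in any sector.*

The allowed values are $p=3,5,7,\dots$ for $\mathrm{SU}(2)$ and $p=2,8,10,14,16,\dots$ for $\mathrm{SU}(3)$. For every $N$ they include $p=N^2-1$, where $2|\mu|$ equals the energy of one link of fundamental flux.

To prove this, describe a representation with Young diagram $\lambda$ by the numbers $\lambda_k-k$, shifted to have zero sum. Call them $\xi_1>\dots>\xi_N$. Their differences are integers, so $N\xi_k\in\mathbb Z$. The Casimir is $\frac12\sum_k\xi_k^2$ up to a constant.

The $n$-quark states of a site form the antisymmetric power $\Lambda^n$ of the fundamental representation. By Pieri's rule [26], Gauss's law then says that the links to the left and right of the site satisfy

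$$
\xi^{\rm right}=\xi^{\rm left}+\delta-\tfrac nN\mathbf 1 .
\tag{16}
$$

Here $\delta$ is a vector of zeros and ones with $n$ ones, and $\mathbf 1=(1,\dots,1)$. Each allowed assignment of representations and occupations gives exactly one state.

A leftward hop adds a box to some row $i$ of the link, $\xi\to\xi+e_i-\mathbf 1/N$. This changes $C$ by $\xi_i+(N-1)/2N$, so the hop is resonant when

$$
\xi_i=\frac{\pm p-N+1}{2N}.
\tag{17}
$$

The sign alternates from link to link, and we speak of $+$ links and $-$ links. Since $N\xi_i$ is an integer, a resonant hop requires the first two conditions in Eq. (15).

The resonant row is unique, and the hop shifts every entry by $-1/N$ modulo one. A second resonant hop in the same direction is thus impossible. Within a sector, each dynamical link has just two states: *lower*, before the box is added, and *upper*, after it.

Now suppose that two adjacent links both change within a sector. Let the left one be a $+$ link with lower representation $\xi$ and resonant row $i$. Let $\xi'$ and $i'$ describe the right one. If $\alpha,\beta\in\{0,1\}$ indicate whether the two links are upper, the site between them has occupation $m+\beta-\alpha$ for a fixed integer $m$. Write $\xi'=\xi+\delta-(m/N)\mathbf 1$. By Eq. (16), the pair $(\alpha,\beta)$ is allowed exactly when

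$$
\delta+\beta e_{i'}-\alpha e_i\in\{0,1\}^N .
\tag{18}
$$

A site with the $-$ link on its left gives the same condition under $\delta\to\mathbf 1-\delta$.

At least three of the four pairs occur in the sector. If $i\ne i'$, this forces $\delta_i=1$, $\delta_{i'}=0$ and $\delta\in\{0,1\}^N$. If $i=i'$, the pairs $(1,0)$ and $(0,1)$ exclude each other. Then $(0,0)$ occurs, and again $\delta\in\{0,1\}^N$. In both cases Eq. (17) gives

$$
\frac pN=\xi_i-\xi'_{i'}=\xi_i-\xi_{i'}-\delta_{i'}+\frac mN ,
\tag{19}
$$

so $m\equiv p \pmod N$. If $N$ divided $p$, then $\delta$ would be $0$ or $\mathbf 1$. This would give $i=i'$ and $\xi=\xi'$, and hence $p=0$, which is excluded.

The two exceptional cases also fail. For $(N,p)=(2,1)$, Eq. (17) gives $\xi_i=0$, which is impossible for two distinct numbers with zero sum. For $(3,4)$ we have $m=1$, and Eq. (19) rules out $i=i'$. It then gives $\xi_i=1/3$ and $\xi_{i'}=-2/3$, so the third entry would coincide with $\xi_i$. This proves necessity.

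For sufficiency, assume Eq. (15) and write $p=ND+m$ with $1\le m\le N-1$. Appendix C constructs valid lower and upper representations with

$$
\xi_i=\frac{p-N+1}{2N},\qquad \xi_{i'}=\xi_i-D,\qquad \delta_{i'}=0,\qquad \delta_i=1\ \text{ if } D\ge1 .
\tag{20}
$$

Here $\delta\in\{0,1\}^N$ has $m$ ones, and $i=i'$ when $D=0$.

Let $\sigma$ be the state in which all links are lower, alternating between $\xi$ and $\xi'$. Its occupations alternate between $m$ and $N-m$. Choose a segment of $\ell$ links that begins and ends with a $-$ link, and let $\sigma'$ have exactly these links upper. By Eq. (18), $\sigma'$ is gauge invariant. Its occupations differ from those of $\sigma$ by one quark moved from the right end of the segment to the left end.

The derivation of Eq. (4) applies with color indices contracted, because the entries of $\tilde U$ on different links commute. It remains to check that the Wilson line $\psi^\dagger\tilde U\cdots\tilde U\psi$ has a nonzero matrix element between $\sigma$ and $\sigma'$. We prove this in Appendix D. Equation (4) then shows both that the two states lie in one sector and that the commutator is nonzero. This completes the proof.

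Unlike the mobile hole of the $\mathbb Z_2$ chain, these sectors can have extensive entropy. For $p>N$, all four pairs in Eq. (18) are allowed, and by Appendix D every allowed resonant hop has nonzero amplitude. The globally deconfined sector then contains $2^L$ states.

## V. Summary and outlook

We have found the exact condition under which a resonant mass lets a charge or a signal pass between two sites of an Abelian LGT. For $\mathbb Z_2$, it shows that the local nature of the deconfinement in Ref. [7] is special to one dimension. In every higher dimension, almost every basis state has an infinite deconfined cluster, and a single charge can escape ballistically from a suitable product state. For Abelian chains, global deconfinement reduces to an explicit condition on the electric energy. For $\mathrm{SU}(N)$ chains, it is decided by the arithmetic of $4N|\mu|/g$.

Apart from the finite-mass bound in Result 3, these statements concern the leading-order resonant Hamiltonian. For typical states we have proved that arbitrarily distant sites of a cluster communicate, but we have not obtained a transport rate. Such a cluster is also not an ordinary conductor, because in the $\mathbb Z_2$ theory the net number of fermions crossing a link never exceeds one. Whether information spreads through it at a finite velocity remains open. It would also be interesting to extend the $\mathrm{SU}(N)$ classification to higher dimensions.

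## Appendix A: States in a sector

Successive resonant hops in one direction change $f$ by the same nonzero amount. The net number of hops $\phi_{uv}$ across a link therefore determines its flux, is determined by it, and lies in an integer interval $I_{uv}$ containing zero.

We claim that the sector of a given state consists exactly of the states obtained from finitely supported flows $\phi$ on active links that satisfy

$$
\phi_{uv}\in I_{uv},\qquad n_u-\sum_v\phi_{uv}\in\{0,1\}.
\tag{A1}
$$

Necessity was shown in Sec. II. For sufficiency, decompose $\phi$ into paths and cycles running in its direction. Any partial sum lies between $0$ and $\phi$ on every link, so the arrows needed for the next piece are always present. Each path can be performed as a string move.

A cycle containing both a fermion and a hole is performed as two string moves, one along each arc between them. If a cycle is fully occupied, take a shortest directed path from it to a hole. Such a path exists because the sites of the cycle are active, and it meets the cycle only at its first site. Perform the string move along this path, push one unit around the cycle, and undo the string move. An empty cycle is treated in the dual way.

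## Appendix B: Finite mass

At $h=\mu$, write $V=H_{\rm eff}+V_++V_-$, where $[H_0,V_\pm]=\pm4\mu V_\pm$. With one carrier, each basis state is coupled to $2d$ others. Hence $V$, $H_{\rm eff}$ and $V_+-V_-$ all have norm at most $2dJ$.

Let $S=(V_+-V_-)/4\mu$ and $H'=H_0+H_{\rm eff}$. Then $\|S\|\le dJ/2\mu$ and $[H_0,S]=V_++V_-$, so

$$
H(1-S)-(1-S)H'=SH_{\rm eff}-VS .
\tag{B1}
$$

The time derivative of $e^{iHt}(1-S)e^{-iH't}$ therefore has norm at most $4dJ\|S\|$. Integrating gives

$$
\big\|e^{-iHt}-e^{-iH't}\big\|\le\|S\|\,(2+4dJt)\le\frac{dJ}{\mu}(1+2dJt).
\tag{B2}
$$

Since $H_0$ is constant on the sector, this is the bound in Result 3. At fixed $d$, the ballistic solution thus holds up to distances of order $\mu/J$.

## Appendix C: Resonant representations

We need $\xi$ and $\delta$ that satisfy Eq. (20), such that $\xi$, $\xi+e_i$, $\xi+\delta$ and $\xi+\delta+e_{i'}$ each have distinct entries. Up to constant shifts, these are the lower and upper representations of the two types of link.

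In each of the four vectors, every entry of $\xi$ is raised by zero or one. Entries that differ by at least two therefore never collide. For $D\geq1$, entries $i$ and $i'$ never collide either, since $i'$ is raised only together with $i$.

Suppose at least two entries are left free by Eq. (20). This is the case for $N\ge4$, and for $N=3$ with $D=0$. Choose the free entries in $\xi_i+\mathbb Z$, at distance at least two from each other and from the fixed entries. Since $N\xi_i$ is an integer, the sum can be made zero by taking one of them large and positive and another large and negative. Place the remaining ones of $\delta$ on the free entries.

For $N=2$ we have $p\ge3$ and $D=(p-1)/2\geq1$. Take $\xi=(D/2,-D/2)$ and $\delta=(1,0)$.

For $N=3$ and $D\ge1$, the zero sum fixes the third entry to be $(2-m)/3$. The two gaps are

$$
\xi_1-\xi_2=\frac{D+m-2}{2},\qquad \xi_2-\xi_3=\frac{D-m+2}{2},
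\tag{C1}
$$

with $i=1$ and $i'=3$. They are integers because $p$ is even. If $m=2$, then $D\ge2$, both gaps are positive, and $\delta=(1,1,0)$ works. If $m=1$, the exclusion of $p=4$ gives $D\ge3$. The gaps are then at least one and two, and $\delta=(1,0,0)$ works.

## Appendix D: Nonvanishing of the Wilson line

We show that all recoupling coefficients in the Wilson line are nonzero. It is convenient to keep track of the total number of boxes, that is, to use $\mathrm U(N)$ representations $V_\lambda$. Let $F$ be the fundamental representation.

Suppose that $\nu-\lambda\in\{0,1\}^N$ has $n+1$ ones, and let $W$ be the multiplicity space of $V_\nu$ in $V_\lambda\otimes F\otimes\Lambda^n$. Coupling $V_\lambda$ to $F$ first gives an orthonormal basis $|k\rangle$, with intermediate representation $\lambda+e_k$. Coupling $V_\lambda$ to $\Lambda^n$ first gives another orthonormal basis $|l)$, with intermediate representation $\nu-e_l$. Coupling $F$ and $\Lambda^n$ to $\Lambda^{n+1}$ first gives a single unit vector $|0\rangle$. We claim that

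$$
\langle k|0\rangle\neq0,\qquad\langle0|l)\ne0,\qquad\langle k|l)\neq0
\tag{D1}
$$

for all $k$ and $l$ that occur.

Let $\Omega=\sum_{ab}T_{ab}\otimes T_{ba}$, where the $T_{ab}$ are the standard generators of $\mathfrak{gl}_N$. On the component $V_{\kappa+e_k}$ of $V_\kappa\otimes F$, it has eigenvalue $\kappa_k-k+1$. In particular, on $\Lambda^n\otimes F$ it equals $-n$ on $\Lambda^{n+1}$ and $1$ on the other component. Define the Hermitian operators

$$
\Omega_1=\Omega_{\lambda F},\qquad
\Omega_2=\Omega_{\lambda F}+\Omega_{\Lambda F}-1=\Omega_1-(n+1)|0\rangle\langle0|
\tag{D2}
$$

on $W$. Their eigenvectors are $|k\rangle$ and $|l)$, with eigenvalues $\lambda_k-k+1$ and $\lambda_l-l$, respectively.

These eigenvalues never coincide. Equality would require $l=k-1$ and $\lambda_{k-1}=\lambda_k$, and then $\lambda+e_k$ would not be a Young diagram. By Eq. (D2), an eigenvector of either operator that is orthogonal to $|0\rangle$ would be an eigenvector of the other with the same eigenvalue. This proves the first two claims. The third follows from

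$$
(\lambda_k-k+1-\lambda_l+l)\,\langle k|l)=(n+1)\,\langle k|0\rangle\langle0|l).
\tag{D3}
$$

A gauge-invariant basis state is a contraction of link representation matrices with one intertwiner $V_{\lambda_j}\to V_{\lambda_{j-1}}\otimes\Lambda^{n_j}$ at each site. Multiplying a link by $U$ and applying the Clebsch–Gordan decomposition inserts one Clebsch–Gordan map at each of its ends. The matrix element of a Wilson line is therefore a product of nonzero normalization factors and one overlap for each site.

The site that gains a quark contributes $\langle0|l)$, and the site that loses one contributes $\langle k|0\rangle$. Both are nonzero by Eq. (D1), which also covers every single hop.

An interior site contributes $\langle k|l)$, where $k$ and $l$ are the resonant rows of its left and right links. For the states of Sec. IV B, $\nu-\lambda$ equals $\delta+e_{i'}$ or $\mathbf 1-\delta+e_i$, depending on the sublattice. By Eq. (20), both are vectors of zeros and ones, so Eq. (D1) applies, with one exception. When $i=i'$, the second vector has an entry $2$ in row $i$. Then only $k=i$ can occur, $W$ is one-dimensional, and the overlap has modulus one. Every factor is thus nonzero.
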